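# Filtration Enlargement, Hidden Parameters, and the Completion of Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which markets arise from a complete market by discarding information. For an arbitrary $\mathbb R^d$-valued local martingale, we give a necessary and sufficient condition for the existence of a larger filtration, with no additional information at time zero, in which it remains a local martingale and has the predictable representation property. The condition always holds if the paths have infinite variation near time zero. Consequently, a viable market with continuous prices is the shrinkage of a complete one if, and only if, nothing random is known when prices first move. The complete market has the same assets, drift and volatility. If prices have infinite variation on every interval, every local martingale deflator is the projection of the unique deflator of a complete enlargement. For real Lévy processes the criterion is an explicit integral test.

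**JEL Classification** D52 · G13 · G14

## 1 Introduction

A martingale that represents all martingales of one filtration need not do so in a smaller one. Kardaras and Ruf [14] studied the financial side of this phenomenon. For nested filtrations $\mathbb F\subseteq\mathbb G$ and continuous $\mathbb F$-adapted prices $S$, they showed that the local martingale factor of a projected $\mathbb G$-deflator is an $\mathbb F$-deflator. They also built markets that are complete under $\mathbb G$ and incomplete under $\mathbb F$, using the excursion signs lost in the Lévy transformation.

Their examples raise the question of how much incompleteness can be produced in this way. Given a market $(S,\mathbb F)$, is there a better informed agent who trades the same assets, knows nothing random at time zero, and can replicate every claim? Such an agent must also replicate all claims written on her extra information. In discrete time she exists only if the market was complete to begin with.

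In continuous time she exists under very weak conditions. Our main result, Theorem 3.4, attaches to every $\mathbb R^d$-valued local martingale $S$ a stopping time $\kappa$, computed from its variation and its jump compensator. It states that $S$ can be given the predictable representation property by an enlargement that adds nothing at time zero if, and only if, it already has that property up to $\kappa$. What $\mathbb F$ contains after $\kappa$ is irrelevant. Moreover, $\kappa=0$ whenever $S$ has infinite variation near zero. Thus stochastic volatility models, jump-diffusions and infinite-variation Lévy models are all shrinkages of complete markets with the same assets.

For continuous prices with arbitrary drift, Theorem 3.5 characterises the shrinkages of complete markets by a zero–one law. Apart from this law and viability, completeness places no restriction on the distribution of prices. Theorem 6.1 treats deflators. If $S$ has infinite variation on every interval, each $\mathbb F$-deflator is the optional projection of the unique deflator of a complete enlargement, and the extra information need only concern an arbitrarily near future.

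The construction is carried out in Sect. 4. On each of a sequence of intervals shrinking to zero, we reveal as much of the future as the martingale property allows. This gives representation inside each interval, but information jumps at the endpoints. To remove the jumps, we make the revealed parameters available earlier in encrypted form, with the subsequent evolution of the market as the key. We then show that almost every choice of keys leaves nothing known at time zero. Sect. 5 deduces Theorem 3.4.

The first step is a conditional form of the decomposition of martingale laws into extremal ones; see Jacod and Yor [11] and von Weizsäcker and Winkler [18]. The second is inspired by Tsirelson's equation [16], as analysed by Yor [20] and by Émery and Schachermayer [8]. Completion by adding fictitious *assets* is classical; see Karatzas et al. [13]. Work on enlargements has mostly asked whether an existing representation survives; see [5, 9, 12]. Acciaio and Larsson [1] show that a certain class of progressive enlargements cannot complete a market. Besides [14], the closest result we know is due to Dokuchaev [7]. He approximates a class of incomplete diffusion models by complete ones that have different prices and nontrivial initial information. Here the prices are unchanged and the initial information is trivial.

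## 2 Notation, Definitions, and Classical Facts

Fix a probability space with a right-continuous filtration $\mathbb F$. All $\sigma$-algebras are augmented by null sets, and $\mathcal F_\infty$ is assumed countably generated up to null sets. Random variables take values in standard Borel spaces. An *extension* of the space is obtained by adjoining countably many random variables, each with a prescribed conditional law given all that precedes it. An *enlargement* is a right-continuous filtration $\mathbb G\supseteq\mathbb F$ on an extension.

The price process $S$ is an $\mathbb R^d$-valued càdlàg $\mathbb F$-semimartingale. Let $\mathbb H$ stand for $\mathbb F$ or an enlargement.

**Definition 2.1.** An $\mathbb H$-*deflator* is a strictly positive $\mathbb H$-local martingale $Y$ such that $Y_0=1$ and $YS$ is an $\mathbb H$-local martingale. The market is $\mathbb H$-*viable* if there is a deflator. It is $\mathbb H$-*complete* if $\mathcal H_0$ is trivial and there is exactly one deflator.

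For the formulations in terms of arbitrage and replication, see [14, Sect. 2] and [15].

Local martingales $Z$ and $N$ are *orthogonal* if $[Z,N]$ is a local martingale. A family of local martingales is *total* if the only bounded martingale that starts at zero and is orthogonal to all its members is zero. By stopping, the same then holds for locally bounded martingales.

**Theorem 2.2** (Jacod and Yor [11], Jacod [10, Chaps. IV and XI]). *For a local martingale $S$, the following statements are equivalent:*

1. *$S$ has the predictable representation property (PRP): every local martingale starting at zero is a stochastic integral of $S$.*
2. *The components of $S$ form a total family.*
3. *The constant $1$ is the only deflator.*

**Definition 2.3.** A *martingale completion* of an $\mathbb F$-local martingale $S$ is an enlargement $\mathbb G$ with $\mathcal G_0=\mathcal F_0$ in which $S$ is a local martingale with the PRP.

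If $\mathcal F_0$ is trivial, the market is complete in every martingale completion.

**Remark 2.4.** We use two routine operations. First, martingale completions constructed on the sets of a countable $\mathcal F_0$-measurable partition can be put together.

Second, filtrations can be *spliced*. Let $\sigma$ be an $\mathbb H$-stopping time, and let $\widetilde{\mathbb H}$ be a filtration with $\widetilde{\mathcal H}_0=\mathcal H_\sigma$ that is constant on $\{\sigma=\infty\}$. Let $\mathcal G_t$ agree with $\mathcal H_t$ on $\{t<\sigma\}$ and with $\widetilde{\mathcal H}_{(t-\sigma)^+}$ on $\{\sigma\le t\}$. The $\mathbb G$-local martingales are then the processes $M_{t\wedge\sigma}+\widetilde M_{(t-\sigma)^+}$, where $M$ and $\widetilde M$ are local martingales of the two filtrations and $\widetilde M_0=0$.

When $S$ is a local martingale, $(\sigma_n)$ denotes an increasing sequence of bounded stopping times tending to infinity with $S^{\sigma_n}-S_0\in H^1$. We write the $\mathbb F$-compensator of the jump measure of $S$ as $K_t(\mathrm dx)\,\mathrm da_t$, with $a$ predictable and nondecreasing. For a measure $K$ with finite first moment, set $m(K):=\int x\,K(\mathrm dx)$. On a stochastic interval where $S$ has integrable variation, its increments are those of

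$$\sum_{t\le\cdot}\Delta S_t-\int_0^\cdot m(K_t)\,\mathrm da_t. \tag{2.1}$$

The integral is continuous, since $m(K_t)=0$ whenever $\Delta a_t>0$.

## 3 Shrinkages of Complete Markets

### 3.1 A motivating example

The following variation on [14, Sect. 6] shows what a completion can look like.

**Example 3.1.** Let $\mathbb F$ be generated by independent Brownian motions $B$ and $B'$. Fix $\lambda>1$ and put $r_k:=\lambda^k$ for $k\in\mathbb Z$. Encode the increments of $B'$ on $[r_{k+1},r_{k+2}]$ by a sequence of independent fair signs. Attach these signs, in order of decreasing length, to the excursions of $B-\min_{[r_k,\cdot]}B$ on $[r_k,r_{k+1}]$.

The signed paths are independent Brownian pieces. Their concatenation is a Brownian motion $W$ with

$$\mathrm dB_t=\operatorname{sign}(W_t-W_{r_k})\,\mathrm dW_t\ \text{ on }(r_k,r_{k+1}],\qquad \mathcal F_t\subseteq\mathcal F^W_t\subseteq\mathcal F_{\lambda^2t}.$$

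Hence any model $\mathrm dS=S\sigma\,\mathrm dB$ with nonvanishing $\mathbb F$-predictable volatility $\sigma$ is complete in $\mathbb F^W$.

This argument needs the unhedgeable noise to split off as an independent process. No such product structure is available in general.

### 3.2 The main result

We first describe the jumps that a complete market can have.

**Definition 3.2.** A *cell* is a finitely supported probability $\theta$ on $\mathbb R^d\setminus\{0\}$ of one of two types:

- *balanced*: the support is affinely independent and $m(\theta)=0$;
- *drifted*: the support is linearly independent.

Let $K$ be a measure on $\mathbb R^d\setminus\{0\}$ with finite first moment. A *splitting* of $K$ is a measure $\Lambda$ on cells such that

$$\int\theta\,\Lambda(\mathrm d\theta)=K,\qquad \int|m(\theta)|\,\Lambda(\mathrm d\theta)=|m(K)|. \tag{3.1}$$

The second condition says that the means of the drifted cells point in the direction of $m(K)$. For $d=1$, a balanced cell is a binomial step and a drifted cell is the jump of a compensated Poisson process.

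For balanced $\theta$, let $x^*(\theta)$ be the lexicographically first of its most likely points. For drifted $\theta$, let $x^*(\theta):=0$. A jump different from $x^*(\theta)$ is called a *surprise*. Its probability is $p(\theta):=1-\theta(\{x^*(\theta)\})$. The largest rate of surprises compatible with $K$ is

$$c(K):=\sup\Big\{\int p\,\mathrm d\Lambda:\ \Lambda\text{ is a splitting of }K\Big\}\le K(\mathbb R^d).$$

Set $c(K):=\infty$ if the first moment of $K$ is infinite.

**Lemma 3.3.** *The function $c$ is universally measurable. Every $K$ with finite first moment has a splitting $\Lambda$ with $\int p\,\mathrm d\Lambda\ge c(K)/2$, and $\Lambda$ can be chosen universally measurable in $K$.*

*Proof.* Put $v(x):=x/|x|$. If $m(K)\ne0$, add a point $\partial$ with $v(\partial):=-m(K)/|m(K)|$. The function $v$ has integral zero under the finite measure $|x|K(\mathrm dx)+|m(K)|\delta_\partial$.

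Every probability under which the bounded Borel function $v$ has integral zero is a mixture of extreme points of the set of such probabilities [18]. These extreme points are carried by finitely many points whose images under $v$ are affinely independent [19]. The only linear relations among those images are therefore the multiples of one relation with strictly positive coefficients.

Given an extreme point, remove $\partial$, divide by $|x|$ and normalise. If $\partial$ was charged, we get a drifted cell with mean in the direction of $m(K)$. Otherwise we get a balanced cell. So splittings exist.

Identify $K$ and $\Lambda$ with the finite measures obtained by weighting them with $|x|$ and $\int|x|\theta(\mathrm dx)$. Then (3.1) defines a Borel set of pairs. The supremum of a Borel function over the sections of a Borel set is universally measurable and has universally measurable approximate maximisers [4, Props. 7.47 and 7.50]. Where $c(K)=\infty$, use $\sum_{k\ge1}2^{-k}\Lambda_k$ with $\int p\,\mathrm d\Lambda_k\ge2^k$. ∎

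For a local martingale $S$, take a predictable version of $c(K_t)$ and define

$$C(s,t):=\operatorname{Var}_{[s,t]}(S)+\int_{(s,t]}c(K_u)\,\mathrm da_u,$$

$$\kappa:=\inf\{t\ge0:\ C(t,t+\varepsilon)=\infty\text{ for all }\varepsilon>0\}.$$

Here $\operatorname{Var}$ denotes pathwise total variation. The time $\kappa$ is the début of a progressive set, hence a stopping time. The infimum is attained when it is finite.

**Theorem 3.4.** *For an $\mathbb R^d$-valued $\mathbb F$-local martingale $S$, the following statements are equivalent:*

1. *$S$ has a martingale completion.*
2. *$S^\kappa$ has the PRP in the filtration $(\mathcal F_{t\wedge\kappa})_{t\ge0}$.*

*Every martingale completion coincides with $\mathbb F$ up to $\kappa$. In particular, if $S$ has infinite variation on $[0,t]$ for every $t>0$, it has a martingale completion, whatever the filtration $\mathbb F$.*

The proof is given in Sect. 5.

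### 3.3 Ramifications

For continuous prices we can allow arbitrary drifts in both filtrations.

**Theorem 3.5.** *Let $S$ be continuous and $\mathbb F$-viable, and set $\kappa_0:=\inf\{t:S_t\ne S_0\}$. The market is complete in some enlargement if, and only if, $\mathcal F_{\kappa_0}$ is trivial. In that case, the enlargement can be chosen so that the canonical decomposition of $S$ is unchanged.*

*Proof.* In any filtration where the market is viable, the structure condition [6] gives $S=S_0+M+\int\mathrm d[M,M]\,H$. Here $M$ is a continuous local martingale, $H$ is $M$-integrable, and $\widehat Y:=\mathcal E(-\int H\,\mathrm dM)$ is a deflator. The processes $S$ and $M$ have the same intervals of constancy.

Suppose that the market is $\mathbb G$-complete, and let $A\in\mathcal G_{\kappa_0}$. The martingale $Z:=(1+\mathbb P[A\mid\mathcal G_\cdot])/(1+\mathbb P[A])$ is constant after $\kappa_0$. The $\mathbb G$-local martingales $\widehat Y$ and $\widehat YS$ are constant up to $\kappa_0$. So $Z\widehat Y$ is a deflator. Uniqueness gives $Z=1$, and $A$ is trivial.

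Conversely, let $\mathcal F_{\kappa_0}$ be trivial and take the decomposition in $\mathbb F$. The time $\kappa$ associated with $M$ is $\kappa_0$. Theorem 3.4 thus gives a martingale completion $\mathbb G$ of $M$, and $\widehat Y$ is a $\mathbb G$-deflator. By the PRP, any $\mathbb G$-deflator has the form $\mathcal E(\int H'\,\mathrm dM)$. Integration by parts gives $\mathrm d[M,M](H+H')=0$, so this deflator equals $\widehat Y$. ∎

In this enlargement the numéraire portfolio $1/\widehat Y$ is unchanged. The extra information makes every claim replicable, yet it is worth nothing to a logarithmic investor.

For one asset the function $c$ is explicit.

**Proposition 3.6.** *Let $d=1$ and let $K$ have finite first moment. Then*

$$c(K)=\int_0^\infty\frac{g(0)-g(z)}{z^2}\,\mathrm dz,\qquad g(z):=\max\Big\{\int_{x>z}x\,K(\mathrm dx),\ \int_{x<-z}|x|\,K(\mathrm dx)\Big\}.$$

*Proof.* Label the cell with support $\{x,-y\}\setminus\{0\}$ by $(x,y)\in[0,\infty)^2$. Weight it by $(x\vee y)p(\theta)$, which is $xy/(x+y)$ for a balanced cell and $x\vee y$ for a drifted one.

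Consider the images under $x\mapsto|x|$ of the positive and negative halves of $|x|K(\mathrm dx)$, and bring the lighter one up to mass $g(0)$ by an atom at zero. The weighting turns splittings of $K$ into couplings $\pi$ of these two measures, and conversely. We have

$$\int p\,\mathrm d\Lambda=\int\frac{\mathrm d\pi}{x\vee y}=\int_0^\infty\frac{\pi[x\vee y\le z]}{z^2}\,\mathrm dz.$$

Finally, $\pi[x\vee y\le z]\le g(0)-g(z)$, with equality for all $z$ under the monotone coupling. ∎

**Example 3.7.** Let $S$ be a real Lévy martingale in its natural filtration, with Lévy measure $K$. Then $\kappa$ is $0$ or $\infty$. Among finite-variation Lévy martingales, only multiples of compensated Poisson processes have the PRP. Apart from these, $S$ has a martingale completion if, and only if, it has infinite variation or

$$\int_0^1\frac{g(0)-g(z)}{z^2}\,\mathrm dz=\infty.$$

The compensated variance gamma process passes this test. Infinite activity alone is not sufficient: for $K=\sum_{n\ge1}\delta_{2^{-n}}+\lambda\delta_{-1}$, a martingale completion exists exactly when $\lambda<1$.

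**Remark 3.8.** Theorem 3.4 may be applied under any equivalent local martingale measure, because completeness is invariant under equivalent changes of measure. For discontinuous prices, its necessity part concerns enlargements that preserve the local martingale property under the chosen measure.

**Remark 3.9.** In contrast to Example 3.1, a martingale completion cannot always be a Brownian filtration. The filtration of Walsh's Brownian motion with three rays carries a Brownian motion with the PRP [2]. Every martingale completion of that Brownian motion preserves all martingales of the filtration. It therefore carries a Walsh process, which a Brownian filtration cannot do, by Tsirelson [17]; see also [3].

## 4 Revealing and Hiding Parameters

In this section $\mathcal N$ is an arbitrary family of $\mathbb F$-martingales in $H^1$.

### 4.1 Set-up

**Definition 4.1.** Let $0\le s<t\le\infty$. A random variable $U$ on an extension is *fair on $[s,t]$* if

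$$\mathbb E[N_t-N_u\mid\mathcal F_u\vee\sigma(U)]=0,\qquad u\in[s,t],\ N\in\mathcal N.$$

A fair $U$ is *saturated* if, whenever $(U,U')$ is fair on a further extension, $U'$ is conditionally independent of $\mathcal F_t$ given $\mathcal F_s\vee\sigma(U)$.

The family $\mathcal N$ is *diffuse* if, for all $t,\varepsilon\in(0,\infty)$, there are $s\in(0,t)$ and an $\mathcal F_t$-measurable $\xi$ such that $\mathbb P[\xi'=\xi]<\varepsilon$ for every $\xi'$ that is fair on $[s,t]$.

Diffuseness says that the early history cannot be guessed without destroying a martingale. If some $s$ works in its definition, so does every smaller positive $s$.

**Theorem 4.2.** *If $\mathcal N$ is diffuse, there is an enlargement $\mathbb G$ with $\mathcal G_0=\mathcal F_0$ in which $\mathcal N$ is a total family of martingales.*

The following facts are immediate from the definitions.

- Fairness and saturation depend only on the conditional law of $U$ given $\mathcal F_t$, and only on the $\sigma$-algebra $\mathcal F_s\vee\sigma(U)$.
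- If $U$ is fair, so is every $\mathcal F_s\vee\sigma(U)$-measurable variable.
- If $U$ is fair (respectively saturated) and $U'$ is conditionally independent of $\mathcal F_t$ given $\mathcal F_s\vee\sigma(U)$, then $(U,U')$ is fair (respectively saturated).

Write $\mathbb T:=\mathbb R/\mathbb Z$.

**Lemma 4.3.** *Fix $0\le s<t\le\infty$.*

1. *There is a saturated $U$ that is uniform on $\mathbb T$ and independent of $\mathcal F_s$.*
2. *Let $U$ be saturated and let $\zeta$ be bounded and $\mathcal F_t\vee\sigma(U)$-measurable. Suppose that $\mathbb E[\zeta(N_t-N_u)\mid\mathcal F_u\vee\sigma(U)]=0$ for all $u\in[s,t]$ and $N\in\mathcal N$. Then $\zeta$ is $\mathcal F_s\vee\sigma(U)$-measurable.*

*Proof.* Let $(A_j)_{j\ge1}$ be a dense sequence of events in $\mathcal F_t$, and put

$$I(U):=\sum_j2^{-j}\,\mathbb E\big[\mathbb P[A_j\mid\mathcal F_s\vee\sigma(U)]^2\big]\le1.$$

Adjoin $\Theta_1,\Theta_2,\dots$ successively. Choose $\Theta_k$ so that $(\Theta_1,\dots,\Theta_k)$ is fair and its value of $I$ is within $1/k$ of the supremum over all such choices. The whole sequence $\Theta$ is fair, by martingale convergence.

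If $(\Theta,U')$ is fair, then $(\Theta_k,\Theta_{k+1},\dots,U')$ was a candidate at stage $k$. Hence $I(\Theta,U')\le I(\Theta)+1/k$ for every $k$. So $U'$ changes none of the conditional probabilities of the $A_j$, and $\Theta$ is saturated.

Code $\Theta$ as a real variable, and let $F$ be its conditional distribution function given $\mathcal F_s$. With an independent uniform variable $\eta$, set

$$U:=F(\Theta-)+\eta\,\big(F(\Theta)-F(\Theta-)\big).$$

Then $U$ is uniform and independent of $\mathcal F_s$, and $\mathcal F_s\vee\sigma(U)=\mathcal F_s\vee\sigma(\Theta,U)$. The pair $(\Theta,U)$ is saturated, which proves the first statement.

For the second, assume $|\zeta|\le1$. Adjoin a $\{-1,1\}$-valued $U'$ with conditional mean $\zeta$. The hypothesis says that $(U,U')$ is fair. By saturation,

$$\zeta=\mathbb E[U'\mid\mathcal F_t\vee\sigma(U)]=\mathbb E[U'\mid\mathcal F_s\vee\sigma(U)].\qquad∎$$

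### 4.2 Proof of Theorem 4.2

*Step 1: the parameters.* By diffuseness, choose $\infty=t_0>t_1>t_2>\cdots$ tending to zero and, for $n\ge1$, an $\mathcal F_{t_n}$-measurable $\xi_n$ such that $\mathbb P[\xi'=\xi_n]<1/n$ whenever $\xi'$ is fair on $[t_{n+1},t_n]$.

For each $n\ge0$, take the conditional law given $\mathcal F_{t_n}$ of the variable that Lemma 4.3 provides for $[t_{n+1},t_n]$. Adjoin $U_0,U_1,\dots$, conditionally independent given $\mathcal F_\infty$, with these conditional laws. Set

$$\Xi_n:=(U_k)_{k\ge n},\qquad \mathcal A_n:=\mathcal F_{t_n}\vee\sigma(\Xi_n),\qquad \mathcal B_n:=\mathcal F_{t_{n+1}}\vee\sigma(\Xi_n).$$

By construction,

$$\Xi_n\text{ is conditionally independent of }\mathcal F_\infty\vee\sigma(U_0,\dots,U_{n-1})\text{ given }\mathcal F_{t_n}. \tag{4.1}$$

Hence $U_n$ is independent of $\mathcal A_{n+1}$, and $\Xi_n$ is saturated on $[t_{n+1},t_n]$.

A conditionally independent copy of $\xi_n$ given $\mathcal B_n$ is fair on $[t_{n+1},t_n]$. It therefore equals $\xi_n$ with probability less than $1/n$. Partitioning the range of $\xi_n$ finely enough, we obtain a finite $\mathcal F_{t_n}$-measurable partition $(A_{n,i})_i$ with

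$$\sum_i\mathbb E\big[\mathbb P[A_{n,i}\mid\mathcal B_n]^2\big]<\frac1n,\qquad n\ge1. \tag{4.2}$$

*Step 2: the filtration.* Let $\gamma=(\gamma_{n,i})$ be deterministic keys with $\gamma_{n,i}\in\mathbb T^n$, to be chosen in Step 3. Let $V_0$ and $V_0'$ be empty. Define $\mathbb T^n$-valued variables recursively by

$$V_n:=(V'_{n-1},U_{n-1}),\qquad V'_n:=V_n+\sum_i\gamma_{n,i}\mathbf 1_{A_{n,i}},\qquad n\ge1.$$

Both $V_n$ and $V'_n$ are uniform and independent of $\mathcal A_n$. Indeed, if this holds for $V_n$, it holds for its $\mathcal A_n$-measurable translate $V'_n$. It then holds for $V_{n+1}$, because $U_n$ is $\mathcal A_n$-measurable, uniform, and independent of $\mathcal A_{n+1}\subseteq\mathcal A_n$.

Put $\mathcal D_n:=\mathcal A_n\vee\sigma(V_n)$. Since $V'_n-V_n$ is $\mathcal F_{t_n}$-measurable,

$$\mathcal D_{n+1}=\mathcal F_{t_{n+1}}\vee\sigma(\Xi_n,V'_n),\qquad \mathcal D_n=\mathcal F_{t_n}\vee\sigma(\Xi_n,V'_n). \tag{4.3}$$

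So the $\sigma$-algebras $\mathcal F_t\vee\sigma(\Xi_n,V'_n)$, $t\in[t_{n+1},t_n]$, match at the endpoints and form a filtration. Let $\mathbb G$ be its right-continuous version. Then $\mathcal G_0=\bigcap_n\mathcal D_n$ and $\mathcal G_\infty=\mathcal D_0=\mathcal A_0$.

As $V'_n$ is independent of $\mathcal A_n$, the pair $(\Xi_n,V'_n)$ is saturated on $[t_{n+1},t_n]$. In particular, each $N\in\mathcal N$ is a $\mathbb G$-martingale.

*Step 3: for almost all keys, $\mathcal G_0=\mathcal F_0$.* Let $X$ be $\mathcal F_\infty\vee\sigma(U_0,\dots,U_k)$-measurable with $|X|\le1$. By (4.1), $\mathbb E[X\mid\mathcal A_n]=\mathbb E[X\mid\mathcal F_{t_n}]$ for $n>k$. Since $\mathcal F_0\subseteq\mathcal B_n\subseteq\mathcal A_n$,

$$\mathbb E[X\mid\mathcal B_n]\longrightarrow\mathbb E[X\mid\mathcal F_0]\quad\text{in }L^2. \tag{4.4}$$

Fix $n\ge1$ and the keys with first index less than $n$. These determine $V_n$ and $\mathcal D_n$. Write $\mathbb E[X\mid\mathcal D_n]=f(V_n)$, where $f(v)=f(\omega,v)$ is $\mathcal A_n\otimes\mathcal B(\mathbb T^n)$-measurable and $|f|\le1$. Then $\bar f:=\int f(v)\,\mathrm dv$ equals $\mathbb E[X\mid\mathcal A_n]$. Take jointly measurable versions of

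$$h_i(v):=\mathbb E\big[(f(v)-\bar f)\mathbf 1_{A_{n,i}}\mid\mathcal B_n\big].$$

They satisfy $\int h_i(v)\,\mathrm dv=0$ and $|h_i|\le2\,\mathbb P[A_{n,i}\mid\mathcal B_n]$, and they do not depend on the keys $\gamma_{n,i}$.

We have $\mathcal D_{n+1}=\mathcal B_n\vee\sigma(V'_n)\subseteq\mathcal D_n$, with $V'_n$ uniform and independent of $\mathcal A_n$. Therefore

$$e_n(\gamma):=\big\|\mathbb E[X\mid\mathcal D_{n+1}]-\mathbb E[X\mid\mathcal B_n]\big\|_2^2=\mathbb E\int_{\mathbb T^n}\Big(\sum_ih_i(v-\gamma_{n,i})\Big)^2\mathrm dv.$$

The function $e_n$ is Borel in all the keys. To see this, expand $\mathbb E[X\mid\mathcal D_{n+1}]=\sum_\chi\overline{\chi(V_{n+1})}\,\mathbb E[X\chi(V_{n+1})\mid\mathcal A_{n+1}]$ over the characters of $\mathbb T^{n+1}$; each term is $L^2$-continuous in $\gamma$.

Now integrate over independent uniform keys. The cross terms vanish, and (4.2) gives $\int e_n(\gamma)\,\mathrm d\gamma\le4/n$. By (4.4) and backward martingale convergence, $e_n(\gamma)$ tends to $\|\mathbb E[X\mid\mathcal G_0]-\mathbb E[X\mid\mathcal F_0]\|_2^2$ for each $\gamma$. By Fatou's lemma, this limit is zero for almost every $\gamma$.

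Countably many such $X$ span a dense subspace of $L^2(\mathcal A_0)$. Fix $\gamma$ that works for all of them. Then $\mathcal G_0=\mathcal F_0$.

*Step 4: totality.* Let $Z$ be a bounded $\mathbb G$-martingale with $Z_0=0$ that is orthogonal to $\mathcal N$. For $N\in\mathcal N$ the product $ZN$ is a uniformly integrable martingale, so

$$\mathbb E[Z_\infty(N_{t_n}-N_u)\mid\mathcal G_u]=0,\qquad u\le t_n.$$

If $Z_\infty$ is $\mathcal D_n$-measurable, then (4.3) and Lemma 4.3, applied to $(\Xi_n,V_n')$, show that it is $\mathcal D_{n+1}$-measurable. By induction, $Z_\infty$ is $\mathcal G_0$-measurable. Hence $Z=0$. ∎

## 5 Proof of Theorem 3.4

### 5.1 Sufficiency: reduction, and paths of infinite variation

Assume statement 2. It is enough to complete $S_{\kappa+\cdot}$ in $(\mathcal F_{\kappa+t})_{t\ge0}$ on $\{\kappa<\infty\}$, and to splice the result with $\mathbb F$ at $\kappa$. So we may assume that $C(0,t)=\infty$ for all $t>0$.

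Stopped at $\inf\{t:\operatorname{Var}_{[0,t]}(S)>1\}\wedge\sigma_n$, the process $S$ has integrable variation. This stopping time is positive for large $n$, unless $S$ has infinite variation near zero. After a countable $\mathcal F_0$-measurable partition, two cases remain:

- **(I)** $S$ has infinite variation on $[0,t]$ for every $t>0$.
- **(II)** $S^\tau$ has integrable variation for a bounded stopping time $\tau>0$, and $\int_0^tc(K_u)\,\mathrm da_u=\infty$ for every $t>0$.

In case (I), let $\mathcal N$ consist of the components of the martingales $S^{\sigma_n}-S_0$. By Theorems 2.2 and 4.2, we need only show that $\mathcal N$ is diffuse.

Given $t$ and $\varepsilon$, choose $n$ with $\mathbb P[\sigma_n<t]<\varepsilon/3$ and put $N:=S^{\sigma_n}-S_0$. Let $\xi$ be the path of $S$ on $[s,t]$, and let $\xi'$ be a path that is fair on $[s,t]$. For a partition $(u_k)$ of $[s,t]$, set

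$$\Sigma:=\sum_{i=1}^d\sum_k\operatorname{sign}\big(\xi'^{\,i}_{u_{k+1}}-\xi'^{\,i}_{u_k}\big)\big(N^i_{u_{k+1}}-N^i_{u_k}\big).$$

By fairness, $\Sigma$ is a sum of martingale transforms. Davis's inequality gives $\mathbb E|\Sigma|\le b$, where $b$ depends only on $d$ and $\|N\|_{H^1}$.

On $\{\xi'=\xi,\ \sigma_n\ge t\}$, the sum $\Sigma$ dominates the variation of $S$ along the partition. Choose $s>0$ and the partition so that this variation exceeds $3b/\varepsilon$ with probability greater than $1-\varepsilon/3$. Then $\mathbb P[\xi'=\xi]<\varepsilon$, as required.

### 5.2 Sufficiency: paths of finite variation

We turn to case (II). In this subsection, sums run over the jump times of $S$ in $(0,\tau]$.

*Step 1: marking the jumps.* By Lemma 3.3, choose predictable splittings $\Lambda_t$ of $K_t$ on $(0,\tau]$ with $\int p\,\mathrm d\Lambda_t\ge c(K_t)/2$, up to a $\mathbb P\otimes\mathrm da$-null set. Disintegrate

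$$\Lambda_t(\mathrm d\theta)\,\theta(\mathrm dx)=K_t(\mathrm dx)\,q_t(x,\mathrm d\theta)$$

with a predictable kernel $q$. Enumerate the jump times by stopping times $T_j>0$. At $T_j$, reveal a new independent uniform variable $\eta_j$, and use it to draw a cell $\theta_{T_j}$ from $q_{T_j}(\Delta S_{T_j},\cdot)$.

For bounded $\mathcal F_\infty$-measurable $X$ and bounded Borel $f_j$, the martingale of $X\prod_{j\le k}f_j(\eta_j)$ in the resulting filtration is

$$\mathbb E[X\mid\mathcal F_t]\prod_{j\le k}\Big(f_j(\eta_j)\mathbf 1_{\{T_j\le t\}}+\mathbb E[f_j(\eta_j)]\mathbf 1_{\{T_j>t\}}\Big).$$

So this filtration is right-continuous, starts from $\mathcal F_0$, and preserves $\mathbb F$-martingales. We rename it $\mathbb F$. The point process $(t,\theta_t,\Delta S_t)$ has compensator $\mathrm da_t\,\Lambda_t(\mathrm d\theta)\,\theta(\mathrm dx)$.

Let $\mathcal N$ consist of the following martingales:

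- the processes $N^\phi:=\sum_{t\le\cdot}\phi(t,\theta_t,\Delta S_t)$ of integrable variation, where $\phi$ is predictable and $\int\phi(t,\theta,x)\,\theta(\mathrm dx)=0$;
- the process $L:=\sum_{t\le\cdot}|m(\theta_t)|-\int_0^{\cdot\wedge\tau}|m(K_t)|\,\mathrm da_t$, which is a martingale by (3.1);
- the components of $(S-S^\tau)^{\sigma_n}$, $n\in\mathbb N$.

The jumps of $L$ are positive and occur exactly at the jumps marked by drifted cells. Since $m(\theta_t)$ points in the direction of $m(K_t)$, (2.1) gives, with $0/0:=0$,

$$S^\tau-S_0=N^{x-m(\theta)}+\int_0^\cdot\frac{m(K_t)}{|m(K_t)|}\,\mathrm dL_t. \tag{5.1}$$

*Step 2: $\mathcal N$ is diffuse.* Let $\rho$ be the infimum of the times of surprises, that is, of the jump times with $\Delta S_t\ne x^*(\theta_t)$. There is at most one surprise in $(0,\rho]$, so

$$\mathbb E\int_0^{\rho\wedge\tau}c(K_t)\,\mathrm da_t\le2.$$

Hence $\rho=0$, and surprises accumulate at zero.

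Fix $t,\varepsilon>0$, and choose $k$ with $(d/(d+1))^k<\varepsilon/2$. Let $\xi$ list the first $k$ times of surprises in $(s,t]$ with $|\Delta S|>s$, missing entries being $\infty$. For small $s$, all entries are finite with probability greater than $1-\varepsilon/2$.

Let $\xi'$ be fair on $[s,t]$, and let $\mathbb H$ be the right-continuous version of $\mathcal F_\cdot\vee\sigma(\xi')$ on $[s,t]$. We work on the $\mathcal H_s$-event $\{s<\xi'_1<\dots<\xi'_k\le t\}$. Each $T=\xi'_i$ is $\mathbb H$-predictable, so $\mathbb E[\Delta N_T\mid\mathcal H_{T-}]=0$ for $N\in\mathcal N$. Taking $N=L$ shows that no drifted jump occurs at $T$.

Next take $\phi=\mathbf 1_{\{x\ne x^*(\theta)\}}-p(\theta)$ on balanced cells supported in $\{|x|>1/n\}$, and $\phi=0$ on all other cells. A balanced cell has $p(\theta)\le d/(d+1)$. Letting $n\to\infty$, we see that a surprise occurs at $T$ with conditional probability at most $d/(d+1)$ given $\mathcal H_{T-}$. Conditioning successively gives

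$$\mathbb P[\xi'=\xi]\le\varepsilon/2+\big(d/(d+1)\big)^k<\varepsilon.$$

Let $\mathbb G$ be the enlargement given by Theorem 4.2. By (5.1), $S$ is a $\mathbb G$-local martingale. It remains to pass from totality of $\mathcal N$ to totality of $S$.

*Step 3: the marks are $\mathbb G$-predictable.* Put $r(\theta):=1\wedge\min\{|x|:x\in\operatorname{supp}\theta\}$. Then $\sum r(\theta_t)$ is integrable. Let $X$ be a finite sum of processes $\sum_{t\le\cdot}H_tg(\theta_t)$, with $H$ bounded and $\mathbb G$-predictable and $g/r$ bounded and Borel. We claim that

$$\text{if }[X,L]\text{ is a }\mathbb G\text{-martingale, then }X\text{ is }\mathbb G\text{-predictable.} \tag{5.2}$$

Indeed, $[X,N^\phi]$ is a sum of martingales $\int H\,\mathrm dN^{g\phi}$, and $[X,S-S^\tau]=0$. If $\widetilde X$ is the $\mathbb G$-compensator of $X$, then $[\widetilde X,N]=\int\Delta\widetilde X\,\mathrm dN$ is a local martingale for every $N\in\mathcal N$. So the locally bounded martingale $X-\widetilde X$ is orthogonal to $\mathcal N$, and it vanishes.

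Let $\psi$ be a Borel injection from cells to $[1,2]$. Apply (5.2) with $H=1$ and with $g$ equal to $r$, and then to $\psi r$, on balanced cells and to zero elsewhere. In both cases $[X,L]=0$. So the set of balanced jump times is predictable, and so are the marks on it.

For drifted jumps, let $\widehat\psi$ be the conditional expectation of $\psi(\theta_t)$ given the $\mathbb G$-predictable $\sigma$-algebra, under the finite measure $\mathbb P(\mathrm d\omega)\sum r(\theta_t)|m(\theta_t)|\,\delta_t$. Set

$$X:=\sum_{t\le\cdot}r(\theta_t)\big(\psi(\theta_t)-\widehat\psi_t\big)\mathbf 1_{\{\theta_t\text{ drifted}\}}.$$

Then $[X,L]$ is a martingale, so $X$ is predictable. But $X$ jumps only when $L$ does, and a martingale without negative jumps does not jump at predictable times. Thus $X=0$.

Together, the two cases give a $\mathbb G$-predictable cell-valued process $\widehat\theta$ with $\widehat\theta_t=\theta_t$ at all jump times in $(0,\tau]$.

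*Step 4: $S$ is total.* Every function on the support of a drifted cell is linear. Every function on the support of a balanced cell is affine, and it is linear if its mean is zero. So, for $N=N^\phi$ or $N=L$, solving a linear system on the support of $\widehat\theta_t$ gives a $\mathbb G$-predictable $h$, vanishing after $\tau$, with $\Delta N=\langle h,\Delta S\rangle$.

Let $Z$ be a bounded $\mathbb G$-martingale orthogonal to $S$, with $Z_0=0$. Since $N$ and $S^\tau$ have finite variation,

$$\int\mathbf 1_{\{|h|\le n\}}\,\mathrm d[Z,N]=\int\mathbf 1_{\{|h|\le n\}}\langle h,\mathrm d[Z,S]\rangle,$$

and this is a local martingale. As $[Z,N]$ has integrable variation, dominated convergence shows that it is a martingale. Also, $Z$ is orthogonal to $S-S^\tau$. Hence $Z$ is orthogonal to $\mathcal N$, and $Z=0$. This completes the proof of sufficiency.

### 5.3 Necessity

Let $\mathbb G$ be a martingale completion. Consider the $\mathbb F$-stopping times $\rho\le\kappa$ such that

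$$A\cap\{t<\rho\}\in\mathcal F_t\qquad\text{for all }t\ge0,\ A\in\mathcal G_t. \tag{5.3}$$

This class contains zero and is closed under countable suprema. Let $\rho$ be its largest element.

By (5.3) and $\mathcal G_0=\mathcal F_0$, every $\mathbb G$-predictable process agrees on $[0,\rho]$ with an $\mathbb F$-predictable one. By the PRP, every $\mathbb G$-martingale stopped at $\rho$ is then $\mathbb F$-adapted. So $\mathcal G_{t\wedge\rho}=\mathcal F_{t\wedge\rho}$ for $t\le\infty$, and $S^\rho$ has the PRP in this filtration. It suffices to prove that $\rho=\kappa$.

Suppose that $\mathbb P[\rho<\kappa]>0$. For large $n$, the stopping time

$$\tau:=\inf\{t>\rho:C(\rho,t)>1\}\wedge(\sigma_n\vee\rho)$$

exceeds $\rho$ with positive probability. On that event $C(\rho,\tau)\le2+|\Delta S_\tau|$, because $c(K_t)\Delta a_t\le1$. Thus $\mathbb E[C(\rho,\tau)]<\infty$ and $\tau\le\kappa$. In Steps 1 and 2 we work on $(\rho,\tau]$.

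*Step 1: in $\mathbb G$, jumps are drawn from cells.* Let $K'_t(\mathrm dx)\,\mathrm da'_t$ be the $\mathbb G$-compensator of the jump measure. For a Borel set $B$ bounded away from zero, the compensated number of jumps in $B$ is an integral $\int h\,\mathrm dS$. Comparing jumps gives

$$\mathbf 1_B(\Delta S_t)=K'_t(B)\Delta a'_t+\langle h_t,\Delta S_t\rangle.$$

Let $B$ run through a countable generating ring. We find that, $\mathbb P\otimes\mathrm da'$-a.e., every Borel function is $K'_t$-a.e. affine. If $K'_t(\mathbb R^d)\Delta a'_t<1$, the constant term vanishes: either $\Delta a'_t=0$, or $\Delta S_t=0$ has positive conditional probability. In that case every Borel function is $K'_t$-a.e. linear.

Hence $K'_t=\lambda_t\widehat\theta_t$, with predictable $\lambda\ge0$ and a predictable cell $\widehat\theta$. This cell is balanced when $K'_t(\mathbb R^d)\Delta a'_t=1$, and then $S$ jumps surely. At all other times we can take it to be drifted. Call $t$ a surprise if $\Delta S_t\ne x^*(\widehat\theta_t)$. The expected number of surprises is

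$$\mathbb E\int p(\widehat\theta_t)\lambda_t\,\mathrm da'_t. \tag{5.4}$$

*Step 2: there are finitely many surprises.* For $\mathbb F$-predictable $g(t,x)\ge0$,

$$\mathbb E\iint g(t,x)\,\widehat\theta_t(\mathrm dx)\lambda_t\,\mathrm da'_t=\mathbb E\iint g(t,x)\,K_t(\mathrm dx)\,\mathrm da_t.$$

By disintegration, using the strictly positive weight $\int|x|\theta(\mathrm dx)$, there is therefore an $\mathbb F$-predictable kernel $\Lambda$ such that

$$\mathbb E\int f(t,\widehat\theta_t)\lambda_t\,\mathrm da'_t=\mathbb E\iint f(t,\theta)\,\Lambda_t(\mathrm d\theta)\,\mathrm da_t$$

for all $\mathbb F$-predictable $f\ge0$. It satisfies $\int\theta\,\Lambda_t(\mathrm d\theta)=K_t$.

The continuous part of the path in (2.1) is the same in both filtrations. So $|m(\widehat\theta_t)|\lambda_t\,\mathrm da'_t=|m(K_t)|\,\mathrm da_t$, which gives the second condition in (3.1). Thus $\Lambda_t$ is a splitting of $K_t$, and (5.4) is at most $\mathbb E[C(\rho,\tau)]<\infty$.

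Consequently, for some constant $r>0$, the event

$$\Gamma:=\{\rho<\infty,\ \rho+r\le\tau,\text{ and there is no surprise in }(\rho,\rho+r]\}$$

has positive probability. Put $Z:=\mathbb P[\Gamma\mid\mathcal G_\cdot]$.

*Step 3: nothing is learnt on $\Gamma$.* Let $X$ be bounded and $\mathcal G_{\rho+r}$-measurable, and put $M:=\mathbb E[X\mathbf 1_\Gamma\mid\mathcal G_\cdot]$. Then $M/Z$ is a martingale under $\mathbb P[\,\cdot\mid\Gamma]$.

Under this measure, $\Delta S=x^*(\widehat\theta)$ is predictable on $(\rho,\rho+r]$. Since $M$ and $Z$ are stochastic integrals of $S$, the martingale $M/Z$ is predictable there, hence continuous. Its quadratic variation has no continuous part, because that of $S$ has none. So $M/Z$ is constant on $[\rho,\rho+r]$, and $X=M_\rho/Z_\rho$ on $\Gamma$.

Recall that $\mathcal G_\rho=\mathcal F_\rho$. It follows that every càdlàg $\mathbb G$-adapted process $X$ agrees on $\Gamma$, throughout $[\rho,\rho+r]$, with an $\mathcal F_\rho$-measurable càdlàg path $\widehat X$.

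*Step 4: contradiction.* Set

$$\eta:=\inf\{t\ge\rho:Z_t=0\},\qquad\rho':=\eta\wedge(\rho+r).$$

For $u\in[0,r]$, the $\mathcal G_{\rho+u}$-event $\{X_{\rho+u}\ne\widehat X_{\rho+u}\}$ is disjoint from $\Gamma$, so $Z_{\rho+u}=0$ on it. Therefore $X=\widehat X$ on $[\rho,\rho')$. By a monotone class argument, each $\mathbb G$-predictable $H$ agrees on $(\rho,\rho']$ with an $\mathcal F_\rho\otimes\mathcal B(\mathbb R_+)$-measurable $\widehat H$.

Write $Z=Z_0+\int H\,\mathrm dS$. On $\Gamma$ we have $\eta=\infty$, and hence

$$\widehat Z_{t-}+\langle\widehat H_t,\Delta\widehat S_t\rangle>0\qquad\text{for all }t\in(\rho,\rho+r].$$

This describes an $\mathcal F_\rho$-event containing $\Gamma$, so it holds on $\{Z_\rho>0\}$. On $\{Z_\rho>0,\ \eta\le\rho+r\}$, however,

$$0=Z_\eta=\widehat Z_{\eta-}+\langle\widehat H_\eta,\Delta S_\eta\rangle.$$

So $S_\eta\ne\widehat S_\eta$ on that event. It follows that $\rho'=\inf\{t\ge\rho:S_t\ne\widehat S_t\}\wedge(\rho+r)$ on $\{Z_\rho>0\}$, while $\rho'=\rho$ elsewhere. Thus $\rho'$ is an $\mathbb F$-stopping time.

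For $A\in\mathcal G_t$, take $X:=\mathbf 1_A\mathbf 1_{[t,\infty)}$. Then

$$A\cap\{\rho\le t<\rho'\}=\{\widehat X_t=1,\ \rho\le t<\rho'\}\in\mathcal F_t.$$

Hence $\rho'\wedge\kappa$ satisfies (5.3). It exceeds $\rho$ on $\Gamma$, contradicting the maximality of $\rho$. This proves Theorem 3.4. ∎

## 6 Projections of Deflators

The examples of [14] show that projections from a single enlargement need not produce all $\mathbb F$-deflators. If the enlargement may vary, complete markets alone produce all of them.

**Theorem 6.1.** *Let $\mathcal F_0$ be trivial, and let the semimartingale $S$ have infinite variation on every nondegenerate interval. Let $Y$ be an $\mathbb F$-deflator and let $\varepsilon>0$. There is an enlargement $\mathbb G$ such that:*

1. *the market is $\mathbb G$-complete;*
2. *the $\mathbb F$-optional projection of the unique $\mathbb G$-deflator is $Y$;*
3. *for every $t$, $\mathcal G_t$ is conditionally independent of $\mathcal F_\infty$ given $\mathcal F_{t+\varepsilon}$.*

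*Proof.* Choose stopping times $0=\tau_0\le\tau_1\le\cdots$ tending to infinity such that $\tau_{k+1}\le\tau_k+\varepsilon$ and each $Y^{\tau_k}$ is a martingale. On any extension, define $\mathbb Q_k$ by $\mathrm d\mathbb Q_k=Y_{\tau_k}\,\mathrm d\mathbb P$. Conditional laws given a $\sigma$-algebra containing $\mathcal F_\infty$ are the same under $\mathbb P$ and $\mathbb Q_k$.

We construct $\mathbb G$ up to $\tau_k$ by induction. At each stage $\mathcal G_{\tau_k}=\mathcal F_{\tau_k}\vee\sigma(J_k)$, where the conditional law of $J_k$ given $\mathcal F_\infty$ is $\mathcal F_{\tau_k}$-measurable. Start with a constant $J_0$.

Given $J_k$, the filtration $\mathcal F_{(\tau_k+t)\wedge\tau_{k+1}}\vee\sigma(J_k)$ is right-continuous, and $S_{(\tau_k+t)\wedge\tau_{k+1}}$ is a $\mathbb Q_{k+1}$-local martingale in it. The associated time $\kappa$ is zero on $\{\tau_k<\tau_{k+1}\}$. Off that event the filtration is constant. So Theorem 3.4 gives a martingale completion under $\mathbb Q_{k+1}$.

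Take a variable generating the terminal $\sigma$-algebra of this completion. Adjoin it to the full space using its conditional law given $\mathcal F_{\tau_{k+1}}\vee\sigma(J_k)$, and append it to $J_k$ to form $J_{k+1}$. Splicing at $\tau_k$ completes the induction step.

By the property of $J_k$, we have $\mathbb E[Y_{\tau_{k+1}}\mid\mathcal G_{\tau_k}]=Y_{\tau_k}$. Hence

$$\overline Y_{t\wedge\tau_k}:=\mathbb E[Y_{\tau_k}\mid\mathcal G_t]$$

consistently defines a strictly positive $\mathbb G$-local martingale with $\overline Y_0=1$. Also, $\mathbb Q_j=\mathbb Q_k$ on $\mathcal G_{\tau_k}$ for $j\ge k$. By construction, $S^{\tau_k}$ is a $\mathbb Q_k$-local martingale with the PRP in $(\mathcal G_{t\wedge\tau_k})_{t\ge0}$. Thus $\overline Y$ is a deflator. If $Y'$ is another one, then $(Y'/\overline Y)^{\tau_k}$ is a deflator for $S^{\tau_k}$ under $\mathbb Q_k$, so it equals one by Theorem 2.2. This proves statement 1.

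Let $\sigma$ be a finite $\mathbb F$-stopping time, let $A\in\mathcal F_\sigma$, and put $A_k:=A\cap\{\sigma\le\tau_k\}$. Then

$$\mathbb E[\overline Y_\sigma\mathbf 1_{A_k}]=\mathbb E[Y_{\tau_k}\mathbf 1_{A_k}]=\mathbb E[Y_\sigma\mathbf 1_{A_k}].$$

Letting $k\to\infty$ proves statement 2.

Finally, let $A\in\mathcal G_t$. The event $A\cap\{\tau_k\le t<\tau_{k+1}\}$ belongs to $\mathcal G_{\tau_{k+1}}$. Its conditional probability given $\mathcal F_\infty$ is therefore $\mathcal F_{\tau_{k+1}}$-measurable, and it vanishes unless $\tau_{k+1}\le t+\varepsilon$. So it is $\mathcal F_{t+\varepsilon}$-measurable. Summing over $k$ proves statement 3. ∎

**Remark 6.2.** Suppose in addition that $S$ is continuous. The superhedging capital of an $\mathcal F_T$-measurable claim $\xi\ge0$ is the supremum of $\mathbb E[Y_T\xi]$ over all $\mathbb F$-deflators [15]. By Theorem 6.1, each finite value $\mathbb E[Y_T\xi]$ is the exact, deterministic cost at which some better informed agent replicates $\xi$ by trading $S$.
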